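\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tiles}{\mathcal{T}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\stay}{\operatorname{stay}}

\title{Constant Stretch for Connected Swarms of Labeled Robots:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A swarm of labeled robots on the square grid has to get from a start to a target configuration by parallel, collision-free steps, and it has to be connected after each step.
If no robot is farther than $d$ from its target, one may hope to finish in $\Oh(d)$ steps.
Fekete, Kramer, Rieck, Scheffer, and Schmidt proved that this \emph{constant stretch} is attainable whenever the scale of both configurations exceeds a certain constant.

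We give a short proof of their theorem.
It keeps the idea of a scaffold of robots along a tiling, but builds the scaffold without regard to labels, and replaces the planar flow machinery by two edge colorings.
The only results we import are K\H{o}nig's edge-coloring theorem and the classical bounds for routing permutations via matchings.
\end{abstract}

\section{Introduction}

When many robots move at the same time, the natural cost of a reconfiguration is its \emph{makespan}, the number of parallel steps.
It is at least the largest distance $d$ between a robot and its target, and a schedule has \emph{constant stretch} if its makespan is $\Oh(d)$.
Demaine et al.~\cite{demaine} and Yu~\cite{yu} obtained such schedules for labeled robots in rectangular grids.

The task is harder if the swarm must remain \emph{connected}, since robots then have to support each other while they travel.
Fekete, Kramer, Rieck, Scheffer, and Schmidt~\cite{labeled} showed that a thin swarm of $n$ labeled robots can force a stretch of $\Omega(\sqrt n)$.
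Their main theorem is that constant stretch is possible for all configurations of sufficiently large constant scale.
Its proof uses two nested tilings and a flow problem to select the scaffold robots.
It then treats interior and scaffold robots by separate flows, each of which is made planar, split into a cyclic and an acyclic part, partitioned further, and realized by specialized movement patterns.
It also relies on results for unlabeled swarms~\cite{unlabeled}.

\subsection{Our contributions}

We prove the same theorem (Theorem~\ref{thm:main}) without using any result of~\cite{demaine,unlabeled,labeled,yu}.
Three changes make the proof short.
\begin{enumerate}
\item Our routing works for targets any constant number of tiles away.
Therefore, it does not matter which robots form the scaffold, and a greedy construction on a single tiling suffices.
\item One edge coloring reduces all routing, including that of scaffold robots, to constantly many small transfers between adjacent tiles.
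A second one schedules such a transfer.
We need neither planarity nor a distinction between cyclic and acyclic flows.
\item Movement is synchronized across many tiles only where these are almost full, so that connectivity is automatic.
Everything else is done by one local routine.
\end{enumerate}
As in~\cite{labeled}, the theorem asserts the existence of a scale threshold.
We choose constants for convenience, and our threshold is far larger than the value $720$ reported there.

\subsection{Related work}

Tiles of side length $\Theta(d)$, and the cancellation of opposite traffic between them, come from Demaine et al.~\cite{demaine}.
Fekete et al.~\cite{unlabeled} introduced the scaffold, which they build by pushing robots along paths, and the compaction of each tile into a canonical shape.
Our Lemma~\ref{lem:silhouette} is a variant of that compaction.
Our overall plan is that of~\cite{labeled}, and Theorem~\ref{thm:local} is the counterpart of their local reconfiguration theorem.
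The relay in Lemma~\ref{lem:decompose} extends the idea, used in~\cite{demaine,labeled}, of rerouting a diagonal move by an exchange with a neighboring tile.

Yu~\cite{yu} decomposes a circulation on the tile graph by padding it to a regular bipartite graph and extracting matchings.
In Lemma~\ref{lem:crowded}, we apply this device to individual cells, where the matchings are already the steps of the schedule.
The balanced coloring in Lemma~\ref{lem:decompose} is due to de Werra~\cite{dewerra}.
Exchanging two robots by rotations in a $2\times3$ rectangle is standard~\cite{demaine,yulavalle}, and Fekete et al.~\cite{dense} combine it with routing via matchings in densely packed polyominoes.

\subsection{Preliminaries}

We use the model of~\cite{labeled}.
The points of $\mathbb Z^2$ are \emph{cells}, and two cells are \emph{adjacent} if their $L_1$-distance is~$1$.
A \emph{configuration} places $n$ labeled robots on distinct cells.
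Its \emph{silhouette} is the set of occupied cells, and it is \emph{connected} if this set is.

In one \emph{step}, every robot stays or moves to an adjacent cell, such that no two robots end on the same cell and no two trade places.
A robot may enter a cell that is being vacated, so the robots on a grid cycle can rotate.
A \emph{schedule} is a sequence of steps, and its \emph{makespan} is their number.
It is \emph{stable} if all its configurations are connected; its reverse is then stable, too.
The \emph{diameter} $d$ of a pair $(C_s,C_t)$ of configurations is the largest $L_1$-distance between the two positions of a robot.
The \emph{stretch} of a schedule from $C_s$ to $C_t$ is its makespan divided by~$d$.

Suppose that all cells of a simple path are occupied, except for the last one.
A \emph{push} advances all its robots by one cell, which empties the first cell and fills the last.
Pushes along disjoint paths can be done in a single step.

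We rely on two classical results.

\begin{lemma}[K\H{o}nig~\cite{konig}]\label{lem:konig}
The edges of a bipartite multigraph of maximum degree at most $k$ can be colored with $k$ colors such that edges with a common endpoint have different colors.
\end{lemma}

\begin{lemma}[Alon, Chung, and Graham~\cite{acg}]\label{lem:acg}
Place a token on each vertex of a connected graph with $k$ vertices, and let a round consist of exchanging tokens along the edges of a matching.
Every permutation of the tokens can be achieved in $3k$ rounds.
For the $a\times b$ grid graph, $\Oh(a+b)$ rounds suffice.
\end{lemma}

\section{Local reconfiguration inside a frame}

Let $D\ge10$, and let $R$ be a rectangle of cells with side lengths between $D$ and $2D$.
Its \emph{$k$-frame} consists of its first $k$ and last $k$ rows and columns.
A configuration in $R$ is \emph{framed} if it is connected and occupies the $3$-frame.

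\begin{theorem}\label{thm:local}
Any two framed configurations of the same robots in $R$ are joined by a stable schedule of makespan $\Oh(D)$ that stays in $R$ and keeps the $2$-frame occupied.
\end{theorem}

Let $I$ be $R$ without its $2$-frame, and order the cells of $I$ row by row from the bottom, and from left to right within a row.
A silhouette is \emph{canonical} if it consists of the $2$-frame and an initial segment of this order.
It is determined by the number of robots.
As schedules are reversible, Theorem~\ref{thm:local} follows from the next two lemmas.

\subsection{Reconfiguring the silhouette}

\begin{lemma}\label{lem:silhouette}
A framed configuration can be given a canonical silhouette by a stable schedule of makespan $\Oh(D)$ that moves robots only within $I$.
\end{lemma}

\begin{proof}
Let $P$ be the current set of occupied cells of $I$.
Initially, $P$ is connected, because the configuration is connected and $P$ contains the outer ring of $I$.
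We keep $P$ connected and the lower left corner of $I$ occupied, which makes the schedule stable.

Say that a robot \emph{rests} if all cells to its left in its row of $I$ are occupied.
In each step, move all other robots of $P$ one cell to the left.
Two adjacent robots that both rest or both move remain adjacent.
If just one of them rests, then they are vertical neighbors, and the moving one arrives next to the left neighbor of the resting one, which also rests.
Thus, $P$ remains connected, and all robots rest after at most $2D$ steps.
Now do the same downwards.
The column counts were non-increasing from left to right, so $P$ becomes a \emph{staircase}: with any cell, it contains all cells of $I$ below it and to its left.

Let $P^*$ be the initial segment of size $|P|$, which is also a staircase.
Call the cells of $P\setminus P^*$ \emph{surplus} and those of $P^*\setminus P$ \emph{missing}.
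A missing cell $(x',y')$ precedes a surplus cell $(x,y)$ in the order, so $y'\le y$.
As $P$ is a staircase, this forces $x'>x$, and hence $y'<y$.

While $P\ne P^*$, let $k$ be the minimum of the number of columns with a surplus cell and the number of rows with a missing cell.
Let $x_1<\dots<x_k$ be the rightmost $k$ such columns, and $y_1<\dots<y_k$ the lowest $k$ such rows.
For all $i$ simultaneously, push from the top cell of $P$ in column $x_i$ down to $(x_i,y_i)$, and on to the first empty cell of row $y_i$.
These L-shaped paths are nested and therefore disjoint; see Figure~\ref{fig}(a).
Each push empties a surplus cell and fills a missing one.
If an emptied cell had a right neighbor in $P$, that neighbor was the top of a surplus column further right, and is emptied as well.
Likewise, an empty lower neighbor of a filled cell is filled as well.
So $P$ remains a staircase.

In each step, either every column with surplus cells loses one, or every row with missing cells loses one.
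Each of these happens at most $2D$ times.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.42]
\foreach \y/\w in {0/6,1/5,2/4,3/3,4/3,5/2,6/1}
  {\fill[black!20] (0,\y) rectangle (\w,\y+1);}
\draw[black!40] (0,0) grid (8,8);
\draw[very thick,dashed] (0,3)--(8,3);
\draw[->,thick] (0.5,6.5)--(0.5,0.5)--(6.5,0.5);
\draw[->,thick] (1.5,5.5)--(1.5,1.5)--(5.5,1.5);
\draw[->,thick] (2.5,4.5)--(2.5,2.5)--(4.5,2.5);
\node at (4,-1) {(a)};
\begin{scope}[xshift=12cm]
\foreach \s in {0,8}{
  \filldraw[fill=black!12] (\s,0) rectangle (\s+8,8);
  \draw[dashed] (\s+2,2) rectangle (\s+6,6);
  \foreach \x in {2.4,3.7,5.0}{\foreach \y in {2.4,3.7,5.0}{
    \filldraw[fill=white] (\s+\x,\y) circle (0.18);}}}
\draw[->,thick] (3.7,5.18)--(3.7,5.65)--(12.35,5.65)--(12.35,2.4)--(11.9,2.4);
\node at (8,-1) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) One step from a staircase towards $P^*$, the part below the dashed line.
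(b) A path between the docks of two crowded tiles in Lemma~\ref{lem:crowded}, not to scale.}
\label{fig}
\end{figure}

\subsection{Reconfiguring the labels}

\begin{lemma}\label{lem:labels}
The robots on a canonical silhouette $Z$ can be permuted arbitrarily in $\Oh(D)$ steps, none of which changes the silhouette.
\end{lemma}

\begin{proof}
In a full rectangle of two rows and three columns, rotate the left $2\times2$ square clockwise, then the right one clockwise, and then the outer $6$-cycle counterclockwise.
This exchanges the first two robots of the upper row and restores the others.
Together with rotations of the $6$-cycle, it yields every permutation of the six robots in $\Oh(1)$ steps.

Any two adjacent cells of $Z$ lie in a $2\times3$ or $3\times2$ rectangle within $Z$.
This is clear if both belong to the $2$-frame; otherwise, $Z$ contains the $3\times3$ square whose upper right corner is the upper or right one of the two.
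Classify these rectangles by their orientation and their position modulo their side lengths.
There are twelve classes, and distinct rectangles of one class are disjoint.
Going through the classes, we can perform the exchanges along any matching in $Z$ in $\Oh(1)$ steps.

Let $A$ be the largest rectangle in $Z$ that contains the bottom row of $R$, and let $B$ consist of $Z\setminus A$ and the top row of $A$.
Then $B$ is connected and has $\Oh(D)$ cells.
By Lemma~\ref{lem:acg}, we can permute either set arbitrarily in $\Oh(D)$ steps.
Call a robot \emph{high} if its destination is in $Z\setminus A$.
Permute $A$ to bring as many high robots as possible into its top row, and then permute $B$ to put all high robots in $B$ on their destinations.
This delivers at least $D$ further high robots, or all remaining ones, so $\Oh(1)$ repetitions deliver them all.
Finally, permute~$A$.
\end{proof}

\section{Achieving constant stretch}

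The \emph{scale} of a configuration is the largest $k$ such that its silhouette is a union of squares of a $k\times k$ grid.
We now prove the main theorem of~\cite{labeled}.

\begin{theorem}\label{thm:main}
There is a constant $c^*$ with the following property.
If $C_s$ and $C_t$ are connected configurations of the same $n$ labeled robots, both of scale at least $c^*$, and $d$ is their diameter, then some stable schedule of makespan $\Oh(d)$ transforms $C_s$ into $C_t$.
\end{theorem}

We fix $K=1250$ and $c=c^*=200(2K+1)^3$.
All we use about scale is that both silhouettes are unions of $c\times c$ squares, which may overlap and need not be aligned.

\subsection{Overview of the algorithm}

\begin{description}
\item[Phase 1 -- Preprocessing:] Make the configurations overlap, and cover them by a set $\tiles$ of tiles of side length $D=\Oh(d)$.
\item[Phase 2 -- Scaffold construction:] Fill the frames of these tiles.
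This turns $C_s$ into a configuration $C_s'$; the same procedure turns $C_t$ into a configuration $C_t'$.
\item[Phase 3 -- Transfers between tiles:] Bring every robot into the tile that contains it in $C_t'$.
\item[Phase 4 -- Scaffold removal:] Reach $C_t'$ within the tiles, and run Phase~2 for $C_t$ backwards.
\end{description}

\subsection{Phase 1: Preprocessing}

We may assume $d\ge1$.
In at most $d$ steps, translate the whole start configuration until some robot is on its target, and take this cell as the origin.
We call the result $C_s$ again; the new diameter is $d'\le2d$.
Let $D$ be the least positive multiple of $c$ with $D\ge d'$, so $D\le d'+c=\Oh(d)$.

Each of the two silhouettes has at least $c$ cells in every row and column it meets.
As it is connected and contains the origin, it lies within distance $2n/c$ of the origin.
Thus $d'\le4n/c$, and with $n\ge c^2$ we get
\begin{equation}\label{eq:n}
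n\ge cD/5 .
\end{equation}

Partition the grid into the \emph{tiles} $[iD,(i+1)D)\times[jD,(j+1)D)$; two tiles are \emph{adjacent} if they share a side.
Let $N_k(T)$ be the block of $(2k+1)\times(2k+1)$ tiles centered at $T$.
For each robot, fix a shortest grid path from its start to its target, its \emph{trajectory}.
As $d'\le D$, a trajectory with an endpoint in $T$ stays in $N_1(T)$ and changes tiles at most twice.
Let $\tiles$ be the set of all tiles met by trajectories.
It is connected and covers both silhouettes.

The \emph{scaffold} $X$ is the union of the $4$-frames of the tiles in $\tiles$.
It has $16D-64\ge15D$ cells per tile; the fourth layer provides slack for Phase~3.
A configuration is \emph{tiled} if it lies within the tiles of $\tiles$ and is framed in each of them.

\subsection{Phase 2: Scaffold construction}

\begin{lemma}\label{lem:scaffold}
A stable schedule of makespan $\Oh(D)$ transforms $C_s$ into a tiled configuration $C_s'$ that occupies $X$, such that each robot visits at most $625$ tiles, all in $\tiles$.
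In the same way, $C_t$ can be transformed into such a configuration $C_t'$.
\end{lemma}

\begin{proof}
Let $S$ be the given silhouette.
Call a cell \emph{spare} if both its coordinates are even and the $3\times3$ square centered at it lies in $S$.
We only perform pushes that empty a spare cell outside $X$ and fill a cell of $X$.
The eight cells around a spare cell are not spare, so they stay occupied, and any path can \emph{detour} around an emptied cell.
As $S$ together with the filled cells is connected, such a schedule is stable.

\emph{Demand and supply.}
Consider a tile $T$ that meets $S$.
Let $F_T$ be the union of the $4$-frames of all tiles met by trajectories with an endpoint in $T$.
These sets are connected, satisfy $F_T\subseteq N_1(T)$, and together cover $X$.

If $S\subseteq N_1(T)$, let $Q_T=S$.
Otherwise, follow a path in $S$ from a cell of $T$ until it is about to leave $N_1(T)$, cover each of its cells by a $c\times c$ square in $S$, and let $Q_T$ be the union of these squares.
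This path meets at least $D$ rows or at least $D$ columns.
With~\eqref{eq:n}, we have $|Q_T|\ge cD/5$ in both cases.
Each cell of a $c\times c$ square in $S$ is within $L_\infty$-distance $2$ of a spare cell in that square, so $Q_T$ contains at least $cD/125>2000D$ spare cells.

The set $Q_T$ is connected and meets $T$.
It also contains a cell outside $T$ or the origin, which is a tile corner.
Hence it meets the frame of $T$, and $Q_T\cup F_T$ is connected.
As $c\le D$, this set and all detours around its cells lie in $N_2(T)$.

\emph{Filling $F_T$.}
While $F_T$ has an empty cell, choose an occupied spare cell $u\in Q_T\setminus X$.
Take a path in $Q_T\cup F_T$ from $u$ to an empty cell of $F_T$, and stop at the first such cell.
Detour around emptied cells, remove loops, and push.
After at most $|F_T|\le144D$ pushes, $F_T$ is full.

A suitable $u$ always exists.
Indeed, a spare cell of $Q_T$ is unavailable only if it belongs to $X$, or if it was emptied to fill a cell of some $F_U$, where $N_2(U)$ meets $N_2(T)$.
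Charge it to itself or to the filled cell, respectively.
The charged cells are distinct and lie in $X\cap N_5(T)$, so there are at most $121\cdot16D<2000D$ of them.

\emph{Parallel execution.}
Divide the tiles into $25$ classes by their indices modulo $5$, and treat the classes in turn.
Within a class, the blocks $N_2(T)$ are disjoint, so all its sets $F_T$ can be filled simultaneously.
Per class, this takes $\Oh(D)$ steps, in which each robot visits at most $25$ tiles.
No robot ever leaves $S\cup X$.
The result is connected and occupies $X$, so it is also connected within each tile.
\end{proof}

Consequently, the two tiles that contain a robot in $C_s'$ and in $C_t'$ have distance at most $624+2+624=K$ in the adjacency graph of $\tiles$.

\subsection{Phase 3: Transfers between tiles}

A \emph{distribution} assigns each robot to a tile of $\tiles$ such that the \emph{load} of each tile, its number of robots, is between $12D$ and $D^2$.
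A $3$-frame has fewer than $12D$ cells, so every distribution belongs to some tiled configuration.

We can apply Theorem~\ref{thm:local} to disjoint tiles, or disjoint pairs of adjacent tiles, in parallel; their occupied frames keep the swarm connected.
This gives stable schedules of makespan $\Oh(D)$ for two operations.
\begin{description}
\item[(A)] Pass between any two tiled configurations with the same distribution.
\item[(B)] Given disjoint pairs of adjacent tiles, reassign the robots within each pair in any way that yields a distribution.
\end{description}
By (A), we only need to keep track of distributions.
The pairs of adjacent tiles split into four matchings; a \emph{sweep} applies (B) to each of them in turn.

A \emph{transfer} is a change from one distribution to another in which some robots, the \emph{travelers}, go to an adjacent tile and all others stay in theirs.
Let $\inn(T)$, $\out(T)$, and $\stay(T)$ count the robots that enter, leave, and stay in $T$.
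With $m=D/10$, the transfer is \emph{small} if
\[
\inn(T)+\out(T)\le m^2\quad\text{and}\quad\stay(T)\ge12D\qquad\text{for all }T\in\tiles .
\]
We show that constantly many small transfers suffice, and then how to realize one.

\subsubsection{Phase 3.1: Decomposition into small transfers}

\begin{lemma}\label{lem:decompose}
The distribution of $C_s'$ can be turned into that of $C_t'$ by $cK$ small transfers.
\end{lemma}

\begin{proof}
Split the robots in each tile of $C_s'$ into groups of size $c$ and at most one smaller group, and do the same for $C_t'$.
View each robot as an edge between its two groups, and color these edges with $c$ colors by Lemma~\ref{lem:konig}.
Each color occurs at most once per group, and exactly once per full group.
All loads are between $15D$ and $D^2$, and $c$ divides $D$.
So in both configurations, each tile has between $15D/c$ and $D^2/c$ robots of each color.

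We deliver one color at a time, using $K$ transfers whose net effect leaves all other robots in their tiles.
Call the robots of the current color \emph{active}.
Every other color is distributed as in $C_s'$ or as in $C_t'$.
Thus, each tile has at least $(c-1)\cdot15D/c\ge12D$ and at most $D^2-D^2/c$ inactive robots.

For bookkeeping, give each tile $D^2$ \emph{slots}, each with room for one robot.
Reserve $D^2/c$ \emph{terminal} slots for the active robots, and put $12D$ inactive robots into \emph{fixed} slots.
The remaining slots, more than $m^2$ in number, are \emph{relay} slots.
They hold the other inactive robots or are empty.

For each active robot, choose a sequence $T_0,\dots,T_K$ in $\tiles$ from its tile in $C_s'$ to its tile in $C_t'$, in which consecutive tiles are equal or adjacent.
A sequence containing $T$ starts in $N_K(T)$, so the total number of occurrences of $T$ is at most
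\[
(K+1)(2K+1)^2\cdot D^2/c\;\le\;m^2/2 .
\]
We can therefore give each active robot slots $s_0,\dots,s_K$, with $s_j$ in $T_j$, as follows.
The slots $s_1,\dots,s_{K-1}$ are relay slots, and no relay slot is chosen twice.
The slots $s_0$ and $s_K$ are terminal, and no two robots have the same $s_0$ or the same $s_K$.
Each active robot starts in its $s_0$.

The first transfer shifts the contents of $s_{j-1}$ to $s_j$, for all $j$ and all active robots at once.
Each active robot is now in its $s_1$, and the contents of its relay slots are one position too far.
For $j=2,\dots,K$, the $j$th transfer exchanges the contents of $s_{j-1}$ and $s_j$, again for all active robots.
This advances the robot to $s_j$ and restores $s_{j-1}$.
In the end, the active robots have arrived and all others are back in place.

No slot ever holds two robots, and the fixed slots are untouched.
In each transfer, an occurrence of $T$ accounts for at most one robot entering and one leaving $T$.
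So these are small transfers.
\end{proof}

\subsubsection{Phase 3.2: Realization of a small transfer}

Given a small transfer, call a tile $T$ \emph{crowded} if $\stay(T)\ge D^2-m^2$.
Any other tile has room to receive all its travelers before sending any.
Only crowded tiles may have to send and receive at the same time.

\begin{lemma}\label{lem:crowded}
Consider a small transfer in which all travelers start and end in crowded tiles, and no tile side is crossed in both directions.
It can be realized by a stable schedule of makespan~$\Oh(D)$.
\end{lemma}

\begin{proof}
We work in the crowded tiles only, and ignore labels at first.
The \emph{docks} of a tile are the $m^2$ cells with two even coordinates in its central $2m\times2m$ square, in some fixed order.
In each crowded tile $T$, mark $\stay(T)$ cells: all cells that are not docks, and the appropriate number of last docks.
The load is at most $D^2$ before and after the transfer, so the first $\max\{\inn(T),\out(T)\}$ docks are unmarked.
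Let $Y$ consist of the marked cells and the first $\out(T)$ docks of each tile, and define $Y'$ likewise with $\inn(T)$.
We transform $Y$ into $Y'$.

\emph{Paths.}
Give each traveler from $T$ to $U$ its own departure dock $(x,y)$ among the first $\out(T)$ docks of $T$, and its own arrival dock $(x',y')$ among the first $\inn(U)$ docks of $U$.
Join them by the directed grid path with straight pieces
\[
(x,y)\to(x,y+1)\to(x'+1,y+1)\to(x'+1,y')\to(x',y');
\]
see Figure~\ref{fig}(b).
Its inner cells have an odd coordinate, so they are not docks.
It stays in $T\cup U$ and crosses their common side once, within the middle $2m$ cells.

A path through a cell $v$ departs in the row of $v$ or the one below, or it arrives in the column of $v$ or the one to the left.
Within the tile of $v$ and its neighbors, these two rows contain at most $3m$ docks, and so do these two columns.
Hence at most $6m$ paths contain $v$.

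\emph{Steps.}
Consider the directed multigraph formed by the arcs of all paths.
A cell of $Y\setminus Y'$ has just one arc, which leaves it, and a cell of $Y'\setminus Y$ has just one arc, which enters it.
At a cell of $Y\cap Y'$, in- and out-degree are equal and at most $6m$; add loops to make both exactly $6m$.
Apply Lemma~\ref{lem:konig} to the bipartite graph of tails and heads, with colors $1,\dots,6m$.
Each cell of $Y\cap Y'$ then has exactly one incoming and one outgoing arc of each color.

In step $t$, move a robot along each arc of color $t$.
If two of these arcs are opposite, let both robots wait instead, which gives the same silhouette.
By induction, the cells of $Y\cap Y'$ are always occupied, while every other cell of $Y\cup Y'$ is emptied or filled in the step of its only arc.
Thus, every tail has a robot, and every head is empty or is itself a tail, so the steps are valid.
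Only docks are ever empty, so all tiles remain framed and the schedule is stable.

\emph{Labels.}
All arcs across a tile side have the same direction, so none of them is replaced by waiting.
There are thus exactly as many crossings from $T$ to $U$ as travelers from $T$ to $U$.
Moreover, no robot crosses twice.
It would have to enter and leave a tile through different sides, whose middle parts are at distance at least $8m$, but there are only $6m$ steps.

So the schedule carries the right number of robots from each tile to each neighbor, and keeps all others in their tiles.
Before running it, use (A) to create the silhouette $Y$, with the travelers from $T$ to $U$ on those cells of $T$ whose robots will end in $U$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Every small transfer can be realized by a stable schedule of makespan $\Oh(D)$.
\end{lemma}

\begin{proof}
In one sweep, exchange pairs of travelers that cross the same side in opposite directions, as many as possible.
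This changes no load, and leaves a small transfer in which no side is crossed in both directions.
Define the crowded tiles with respect to this transfer, and move its travelers in three stages:
\begin{enumerate}
\item those whose destination is not crowded, by a sweep;
\item those between two crowded tiles, by Lemma~\ref{lem:crowded};
\item all others, by a sweep.
\end{enumerate}
It remains to check the loads.
No load drops below $\stay(T)\ge12D$.
A tile that is not crowded holds at most $\stay(T)+\inn(T)+\out(T)\le D^2$ robots.
A crowded tile only loses robots in the first stage and only gains robots in the third, so its load in these stages is bounded by its initial and its final load, respectively.
Thus both sweeps are valid, and the second stage is a small transfer in which the crowded tiles are still crowded.
\end{proof}

\subsection{Phase 4: Scaffold removal}

By Lemmas~\ref{lem:decompose} and~\ref{lem:transfer}, a stable schedule of makespan $cK\cdot\Oh(D)=\Oh(D)$ leads from $C_s'$ to a tiled configuration with the distribution of $C_t'$.
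Operation (A) turns it into $C_t'$, and the reverse of the schedule from Lemma~\ref{lem:scaffold} leads to $C_t$.
The four phases take $d+\Oh(D)=\Oh(d)$ steps in total, which proves Theorem~\ref{thm:main}.\qed

\section{Conclusions and further considerations}

Constant stretch for connected labeled swarms follows from a local routine, a greedy scaffold, and two edge colorings.
Every part of the proof is constructive, and Lemmas~\ref{lem:konig} and~\ref{lem:acg} have polynomial-time algorithms, so the schedule can be computed in time polynomial in $n$ and $d$.

Scale serves only to supply robots for the scaffold.
Fekete et al.~\cite{labeled} conjecture that scale $2$ is already sufficient.
Our argument does not settle this: a long strip of width $2$ has too few robots to frame all tiles that it meets, so a sparser support structure would be needed.

\end{document}
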